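\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\red}{\texttt{red}}
\newcommand{\blue}{\texttt{blue}}
\newcommand{\green}{\texttt{green}}
\DeclareMathOperator{\lcp}{lcp}

\begin{document}

\title{\Large 3-Coloring Circle Graphs in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vertices of a \emph{circle graph} are chords of a circle, and its edges are the crossing pairs. We give a deterministic algorithm that solves \textsc{List 3-Coloring} on $n$-vertex circle graphs in time $O(n^{\omega+\varepsilon})$ for every $\varepsilon>0$, where $\omega\le 9/4$ is the matrix multiplication exponent. Without fast matrix multiplication it runs in time $O(n^3)$. The same bounds follow for $3$-page book embedding with a fixed vertex order. This improves the $n^{O(\log n)}$ bound of Ajaykrishnan E S, Ganian, Lokshtanov and Surianarayanan [SOSA 2026] and the recent $O(n^{32.6})$ bound of Lewandowski [2026].

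We also reduce triangle detection in $N$-vertex graphs to $3$-coloring a diagram of $O(N^2)$ chords. The $O(n\log n)$ running time claimed by Unger [STACS 1992] is therefore unattainable unless triangles can be detected in time $O(N^2\log N)$.
\end{abstract}

\section{Introduction}

A set of chords of a circle defines a \emph{circle graph}, with one vertex per chord and one edge per crossing pair. Coloring such a graph amounts to splitting the chords into crossing-free classes. The same task arises in graph drawing. A \emph{$q$-page book embedding} of a graph with a prescribed vertex order splits its edges into $q$ classes, none of which contains two edges with alternating ends. Placing the vertices on a circle in the prescribed order turns this into $q$-coloring a circle graph.

Coloring circle graphs is \NP-hard~\cite{GJMP}, already for four colors~\cite{Unger88}. For three colors, Unger~\cite{Unger92} announced in 1992 an algorithm running in time $O(n\log n)$ when the chords are given. Dujmovi\'c and Wood~\cite{DW} nevertheless listed the problem as open, and Bachmann, Rutter and Stumpf~\cite{BRS} later found counterexamples to the announced algorithm. Ajaykrishnan E S, Ganian, Lokshtanov and Surianarayanan~\cite{AGLS} then solved \textsc{List 3-Coloring} on circle graphs in time $n^{O(\log n)}$. Very recently, Lewandowski~\cite{Lew} showed that the problem is polynomial. His algorithm, which he did not attempt to optimize, takes time $O(n^{4+18\log_2 3})=O(n^{32.6})$. What remains is to determine the right exponent, and in particular whether Unger's bound can be achieved.

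We make progress from both sides. Theorem~\ref{thm:main} solves the list problem in time $O(n^3)$ by an elementary dynamic program, and in time $O(n^{\omega+\varepsilon})$ by fast matrix multiplication. The latter is $O(n^{2.372})$ by~\cite{ADVXXZ}, and $O(n^{2.251})$ by the recent bound $\omega\le 9/4$~\cite{OpenAI,Pass}. Theorem~\ref{thm:lower} shows that an $O(n^c)$-time algorithm, even without lists, would detect triangles in $N$-vertex graphs in time $O(N^{2c})$. So, under the hypothesis that triangle detection needs time $N^{\omega-o(1)}$, the optimal exponent lies between $\omega/2$ and $\omega$.

\subparagraph{Related Work.}
The algorithms of~\cite{AGLS} and~\cite{Lew} both rest on an observation from~\cite{AGLS}: if two families of chords cross completely, then one of them is monochromatic. The first algorithm branches on it. The second uses it to prove that every $3$-coloring can be assembled by merging adjacent intervals of endpoints, in such a way that the chords leaving each interval are colored in one of $O(n^{6\log_2 3})$ ways. A dynamic program over intervals then finds a coloring. Our dynamic program has the same outline as Lewandowski's. It relies on a different structural lemma, which leaves only $36$ colorings per interval and lets each end of the interval prescribe its own part of the coloring.

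The ordering of chords behind this lemma is a variant of the breadth-first layering that Gy\'arf\'as~\cite{Gya} used to bound the chromatic number of circle graphs. To evaluate the dynamic program quickly we follow Valiant's parsing algorithm~\cite{Val}, as organized by Okhotin~\cite{Okh}. For the larger class of outerstring graphs, Bieli\'nski et al.~\cite{BDPRZ} solve \textsc{List 3-Coloring} in quasi-polynomial time.

\subparagraph{Proof Overview.}
Cut the circle open, so that the chords become arcs above a line. We order the chords so that each one, apart from the first, passes over an endpoint of an earlier chord and crosses every earlier chord that has an endpoint below it. Fix a $3$-coloring, insert the chords in this order, and watch a gap between two consecutive endpoints whose left end is \red\ and whose right end is \blue. A new chord that enters the gap from the left crosses the red chord, so it is \blue\ or \green. If it is \blue\ we move to the left part of the gap, and if it is \green\ we move to the right part. Chords entering from the right are treated symmetrically. The ends of the current gap always have different colors, so a new chord passing over the whole gap has a forced color.

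The direction of each move records the color that caused it. We can therefore run the process backwards: the final gap and its two colors determine the colors of all chords that were inserted over it. We call a final gap with two colors a \emph{mark}. There are only $12n$ marks, and we show that every interval that is not monochromatic contains a mark that correctly predicts the colors of all chords that pass over it and have an endpoint in the interval. This gives a dynamic program indexed by pairs of marks, and hence cubic time.

The recurrence resembles context-free parsing, but it contains a compatibility test that depends on three marks at once. Since we may assume that no four chords cross pairwise, on most submatrices this test reduces to comparing prefixes of words. Such comparisons can be removed by sorting the words and dividing at the median, after which Valiant's method applies.

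For the lower bound, each vertex of a tripartite graph gets a lane of chords that runs around the circle. A $3$-coloring must send a signal along the lanes, and the signal can change lanes only along edges. Since two signals cannot cross, the signal has to return to the lane where it started, and so it traces a triangle.

\section{Preliminaries}

A \emph{chord diagram} consists of $n$ chords with $2n$ distinct endpoints. We cut the circle and identify the endpoints, in order, with the integers $0,1,\dots,2n-1$. A chord is then a pair $(a,b)$ with \emph{left endpoint} $a$ and \emph{right endpoint} $b>a$. Two chords \emph{cross} if their endpoints alternate. A diagram of a given circle graph can be computed in time $O(n^2)$~\cite{Spi}, so we take it as part of the input.

A \emph{coloring} of a set of chords assigns each of them one of \red, \blue\ and \green, and it is \emph{proper} if crossing chords get different colors. Given a coloring $f$ and an endpoint $p$, we write $f(p)$ for the color of the chord ending at $p$. For distinct colors $x$ and $y$, the third color is denoted by $x*y$.

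\begin{center}
\fbox{\begin{minipage}{0.8\textwidth}
\textsc{Circle Graph List 3-Coloring}\\
\textbf{Input:} A chord diagram of an $n$-vertex graph $G$, and a list $S(v)\subseteq\{\red,\blue,\green\}$ for each chord $v$.\\
\textbf{Task:} Find a proper coloring $f$ with $f(v)\in S(v)$ for all $v$, or report that there is none.
\end{minipage}}
\end{center}

\paragraph{Slots, Touching, Leaving.}
The \emph{slots} are the $2n$ numbers $\frac12,\frac32,\dots,2n-\frac12$. A chord $(a,b)$ \emph{passes over} a number $t$ if $a<t<b$. Let $W$ be a set of consecutive endpoints. A chord \emph{touches} $W$ if it has an endpoint in $W$. It \emph{leaves} $W$ if it has exactly one endpoint in $W$, and it \emph{lies inside} $W$ if it has two.

We work on a word RAM with words of $O(\log n)$ bits. The only fact about $\omega$ that our algorithm needs is that $\omega\ge2$ and, for every $w>\omega$, two Boolean $m\times m$ matrices can be multiplied deterministically in time $O(m^w)$.

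\section{The Algorithm}

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, \textsc{Circle Graph List 3-Coloring} has a deterministic algorithm with running time $O(n^{\omega+\varepsilon})$. It also has one with running time $O(n^3)$ that does not use fast matrix multiplication.
\end{theorem}

The components of $G$ can be found in time $O(n^2)$ and colored separately, so we assume that $G$ is connected. We also assume that no four chords cross pairwise, as otherwise there is no proper coloring. This too can be tested in time $O(n^2)$. Four such chords pass over a common slot, and for each slot we can list the chords over it by left endpoint and look, in linear time, for an increasing subsequence of four right endpoints.

\paragraph{Ordering the Chords.}
Given an ordering $v_1,\dots,v_n$ of the chords, write $v_j=(a_j,b_j)$, and let $P_j$ be the set of endpoints of $v_1,\dots,v_j$. In particular $P_0=\emptyset$.

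\begin{lemma}\label{lem:order}
In time $O(n^2)$ we can order the chords so that $a_1=0$ and the following holds for every $j\ge2$: the chord $v_j$ passes over at least one point of $P_{j-1}$, and it crosses the chord of every such point.
\end{lemma}
\begin{proof}
Start with the chord that has endpoint $0$. Then repeatedly append, among the unlisted chords that cross a listed chord, the one with the smallest left endpoint. As $G$ is connected, all chords get listed. For $j\ge2$ the chord $v_j$ crosses an earlier chord, so it passes over a point of $P_{j-1}$.

It remains to exclude that $v_j$ passes over both endpoints of some $v_i$ with $i<j$. If it does, then $i\ge2$. Consider the moment when $v_i$ was chosen. Some listed chord crosses $v_i$, and so has an endpoint under $v_j$. The listed chords form a connected graph, and the endpoint $0$ of $v_1$ is not under $v_j$. Hence some listed chord crosses $v_j$. Since $a_j<a_i$, this contradicts the choice of $v_i$.
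\end{proof}

We fix this ordering. An endpoint of $v_j$ is \emph{visible} from a slot $t$ if no point of $P_{j-1}$ lies between it and $t$. By Lemma~\ref{lem:order}, for $j\ge2$ at most one endpoint of $v_j$ is visible from $t$.

\paragraph{Marks.}
A \emph{mark} is a triple $\mu=(t,x,y)$, where $t$ is a slot, called the \emph{position} of $\mu$, and $x,y$ are distinct colors. The mark assigns a color $\mu(v)$ to every chord $v$ that passes over $t$, as follows. Put $(x_n,y_n)=(x,y)$, and for $j=n,\dots,2$ put
\begin{equation}\label{eq:pairs}
(x_{j-1},y_{j-1})=
\begin{cases}
(x_j*y_j,\;y_j) & \text{if $b_j<t$ and $b_j$ is visible from $t$,}\\
(x_j,\;x_j*y_j) & \text{if $t<a_j$ and $a_j$ is visible from $t$,}\\
(x_j,\;y_j) & \text{otherwise.}
\end{cases}
\end{equation}
The two colors in each pair are distinct. For every chord $v_j$ passing over $t$, define
\begin{equation}\label{eq:colors}
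\mu(v_j)=
\begin{cases}
y_j & \text{if $b_j$ is visible from $t$,}\\
x_j & \text{if $a_j$ is visible from $t$ and $b_j$ is not,}\\
x_j*y_j & \text{otherwise.}
\end{cases}
\end{equation}
This coloring need not be proper. In inequalities, and in phrases such as ``passes over $\mu$'', a mark stands for its position. The next lemma is our main structural result.

\begin{lemma}\label{lem:split}
Let $W$ be a set of consecutive endpoints with $0\notin W$, and let $f$ be a proper coloring of the chords touching $W$ that uses at least two colors. Then there is a mark $\rho$ with $\min W<\rho<\max W$ such that $\rho(v)=f(v)$ for every chord $v$ that touches $W$ and passes over $\rho$.
\end{lemma}

We prove Lemma~\ref{lem:split} in Subsection~\ref{sub:split}, after deriving the algorithm from it.

\paragraph{Windows.}
A \emph{window} is a pair $(\sigma,\tau)$ of marks with $\sigma<\tau$. A chord touches, leaves or lies inside the window if it does so for the set of endpoints between $\sigma$ and $\tau$. This set never contains $0$. A chord that leaves the window passes over exactly one of the two marks, and the color it gets from that mark is its \emph{prescribed} color. The window is \emph{admissible} if the prescribed colors form a proper coloring of the leaving chords and respect their lists.

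A \emph{solution} of the window is a proper coloring of the chords touching it that respects the lists and gives each leaving chord its prescribed color. Let $T[\sigma,\tau]=1$ if $(\sigma,\tau)$ is a window that has a solution, and let $T[\sigma,\tau]=0$ for all other pairs of marks.

For marks $\mu\le\nu$, consider the chords $v$ that pass over both and satisfy $\mu(v)\ne\nu(v)$. Let $L(\mu,\nu)$ be the largest left endpoint of such a chord and $R(\mu,\nu)$ the smallest right endpoint. If there is no such chord, these values are $-\infty$ and $+\infty$, respectively. Marks $\sigma\le\rho\le\tau$ are \emph{compatible} if
\[
L(\rho,\tau)<\sigma \qquad\text{and}\qquad R(\sigma,\rho)>\tau .
\]

\begin{lemma}\label{lem:rec}
A window $(\sigma,\tau)$ has a solution if and only if it is admissible and
\begin{enumerate}
\item no chord lies inside it, or
\item there is a mark $\rho$ such that $T[\sigma,\rho]=T[\rho,\tau]=1$ and $\sigma,\rho,\tau$ are compatible.
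\end{enumerate}
In the second case, the union of any solutions of $(\sigma,\rho)$ and $(\rho,\tau)$ is a solution of $(\sigma,\tau)$.
\end{lemma}
\begin{proof}
Let $f$ be a solution. Then the window is admissible. Suppose that some chord lies inside it. This chord is not $v_1$, so it crosses an earlier chord, which also touches the window. Thus $f$ uses at least two colors, and Lemma~\ref{lem:split} gives a mark $\rho$ with $\sigma<\rho<\tau$. Each of $\sigma,\rho,\tau$ agrees with $f$ on all chords that pass over it and touch $(\sigma,\tau)$. Hence the three marks are compatible, and $f$ restricts to solutions of $(\sigma,\rho)$ and $(\rho,\tau)$.

Conversely, let the window be admissible. In the first case the prescribed colors form a solution. In the second case, take solutions of the two parts $(\sigma,\rho)$ and $(\rho,\tau)$. A chord $v$ that touches both parts has color $\rho(v)$ in both solutions, so their union $f$ is well defined, and it respects the lists.

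Let $v=(a,b)$ leave $(\sigma,\tau)$ over $\tau$. If $a>\rho$, then $f(v)=\tau(v)$. If $a<\rho$, then $f(v)=\rho(v)$, and this equals $\tau(v)$ because $L(\rho,\tau)<\sigma<a$. Chords leaving over $\sigma$ are symmetric. So all leaving chords have their prescribed colors.

Finally, let $u$ and $v$ be crossing chords that touch $(\sigma,\tau)$. If they touch a common part, then $f(u)\ne f(v)$. Otherwise each touches just one part. Neither lies inside its part, since the other chord would then touch that part too. So both leave $(\sigma,\tau)$, and $f(u)\ne f(v)$ by admissibility.
\end{proof}

\begin{lemma}\label{lem:table}
The colors assigned by all marks and the tables $L$, $R$ and $T$ can be computed in time $O(n^3)$ without fast matrix multiplication, and in time $O(n^w)$ for every fixed $w>\omega$.
\end{lemma}

The proof of Lemma~\ref{lem:table} is in Subsection~\ref{sub:table}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
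Compute the tables, and look for marks $\sigma$ at position $\frac12$ and $\tau$ at position $2n-\frac12$ with $T[\sigma,\tau]=1$. If there are none, report that no coloring exists. Otherwise build a solution of $(\sigma,\tau)$ recursively. If no chord lies inside the current window, output the prescribed colors. If some chord does, find a mark $\rho$ as in Lemma~\ref{lem:rec} and recurse on both parts.

\paragraph{Correctness.}
Every chord touches a window with these extreme positions, and only $v_1$ leaves it. Permuting the colors in a mark permutes the colors that it assigns, so each color is assigned to $v_1$ by some mark at position $\frac12$. The solutions of these windows are therefore exactly the proper list colorings of $G$. By Lemma~\ref{lem:rec}, the recursion produces such a solution.

\paragraph{Running Time.}
The leaves of the recursion partition the endpoints $1,\dots,2n-1$, so there are $O(n)$ calls. Each takes time $O(n)$. The total time is thus dominated by Lemma~\ref{lem:table}.
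\end{proof}

\subsection{Finding a Correct Mark (Proof of Lemma~\ref{lem:split})}\label{sub:split}

Throughout this subsection, $W$ and $f$ are as in Lemma~\ref{lem:split}. We first follow a gap with differently colored ends, as in the overview. This produces a mark that is correct on all sufficiently late chords.

\begin{lemma}\label{lem:follow}
Let $j\ge2$, and let $p<q$ be consecutive points of $P_j$ with $p,q\in W$ and $f(p)\ne f(q)$. Then there is a mark $\rho$ between $p$ and $q$ such that
\begin{enumerate}
\item its sequence~\eqref{eq:pairs} satisfies $(x_j,y_j)=(f(p),f(q))$, and
\item $\rho(v_i)=f(v_i)$ for every $i\ge j$ such that $v_i$ touches $W$ and passes over $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i=j,\dots,n$ we define nested gaps $(p_i,q_i)$, where $p_i<q_i$ are consecutive in $P_i$ and $f(p_i)\ne f(q_i)$. Start with $(p_j,q_j)=(p,q)$, and let $i>j$. By Lemma~\ref{lem:order}, at most one endpoint of $v_i$ lies between $p_{i-1}$ and $q_{i-1}$. Put $z=f(p_{i-1})*f(q_{i-1})$.
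\begin{itemize}
\item If neither endpoint lies there, keep the gap.
\item If $b_i$ lies there, then $v_i$ passes over $p_{i-1}$ and crosses its chord. So $f(v_i)$ is $f(q_{i-1})$ or $z$. Take the gap $(p_{i-1},b_i)$ in the first case and $(b_i,q_{i-1})$ in the second.
\item If $a_i$ lies there, then likewise $f(v_i)$ is $f(p_{i-1})$ or $z$. Take the gap $(a_i,q_{i-1})$ in the first case and $(p_{i-1},a_i)$ in the second.
\end{itemize}
Let $t$ be the slot between $p_n$ and $q_n$, and let $\rho=(t,f(p_n),f(q_n))$.

We claim that $(x_i,y_i)=(f(p_i),f(q_i))$ for all $i\ge j$, and use downward induction from $i=n$. For $i>j$, an endpoint of $v_i$ is visible from $t$ exactly when it lies between $p_{i-1}$ and $q_{i-1}$. So in the construction above, the left color changes at step $i$ exactly when $b_i$ is visible and $b_i<t$, and the right color changes exactly when $a_i$ is visible and $t<a_i$. In either event the color that was replaced is $f(p_i)*f(q_i)$. This is rule~\eqref{eq:pairs}, which proves the claim and the first property.

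Now let $v_i$ be as in the second property. If $b_i$ is visible from $t$, then $q_i=b_i$ and $f(v_i)=y_i$. If $a_i$ is visible, then $p_i=a_i$ and $f(v_i)=x_i$. Otherwise $p_i$ and $q_i$ belong to $P_{i-1}$, and $v_i$ passes over both. It then crosses both of their chords, so $f(v_i)=x_i*y_i$. In each case $f(v_i)=\rho(v_i)$ by~\eqref{eq:colors}.
\end{proof}

To make the mark correct on the early chords as well, we start at the first moment when $W$ contains two colors, and choose the starting gap with some care.

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $j$ be minimal such that $W\cap P_j$ contains points of two colors. Call the points of $W\cap P_{j-1}$ \emph{old}, and call their chords old as well. Old points exist, so $j\ge2$. They all have the same color $c$, so no two old chords cross. The chord $v_j$ has a color other than $c$ and has an endpoint $e\in W$.

No old chord lies inside $W$. For $v_1$ this holds because $0\notin W$. Any other old chord inside $W$ would cross an earlier old chord, by Lemma~\ref{lem:order}. It follows that
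\begin{equation}\label{eq:old}
\text{every old right endpoint precedes every old left endpoint.}
\end{equation}
Indeed, suppose that an old left endpoint $a$ precedes an old right endpoint $b$. The chord of $b$ starts before $W$ and the chord of $a$ ends after $W$, so these chords cross.

At least one of the following holds.
\begin{enumerate}
\item[(A)] There is an old point to the right of $e$, and no old left endpoint to the left of $e$.
\item[(B)] There is an old point to the left of $e$, and no old right endpoint to the right of $e$.
\end{enumerate}
To see this, suppose that (A) fails. Then either all old points lie to the left of $e$, or some old left endpoint does. The first alternative gives (B) directly, and the second gives it by~\eqref{eq:old}.

\medskip\noindent\textit{Case (A).}
Let $q$ be the first old point to the right of $e$, and let $p$ be its predecessor in $P_j$. Then $e\le p$, so $p$ is an endpoint of $v_j$ in $W$, and $f(p)\ne c=f(q)$. Let $\rho$ be the mark given by Lemma~\ref{lem:follow}. It satisfies $y_j=c$, and it remains to show that $\rho(v_i)=c$ for every old chord $v_i$ passing over $\rho$.

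There is no old left endpoint to the left of $\rho$, so the endpoint of $v_i$ in $W$ is $b_i$. A point of $P_{i-1}$ between $\rho$ and $b_i$ would be old, and its chord would cross $v_i$ by Lemma~\ref{lem:order}. Hence $b_i$ is visible from $\rho$, and $\rho(v_i)=y_i$.

Suppose that $y_{k-1}\ne y_k$ for some $k$ with $i<k\le j$. By~\eqref{eq:pairs}, we have $\rho<a_k$ and $a_k$ is visible from $\rho$. As $b_i\in P_{k-1}$, this gives $\rho<a_k<b_i$. If $k<j$, then $a_k$ is old, contradicting~\eqref{eq:old}. If $k=j$, then visibility gives $p<\rho<a_j<q$, although $p$ and $q$ are consecutive in $P_j$. So there is no such $k$, and $\rho(v_i)=y_i=y_j=c$.

\medskip\noindent\textit{Case (B).}
Let $p$ be the last old point to the left of $e$, let $q$ be its successor in $P_j$, and apply Lemma~\ref{lem:follow} again. The mirror image of the argument above shows that, for every old chord $v_i$ passing over $\rho$, the point $a_i$ lies in $W$ and is visible from $\rho$, and $x_i=x_j=c$. Since $0\notin W$ we have $i\ge2$, so $b_i$ is not visible. Therefore $\rho(v_i)=x_i=c$.
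\end{proof}

\subsection{Filling the Table (Proof of Lemma~\ref{lem:table})}\label{sub:table}

We begin with the information that depends on at most two marks.

\begin{lemma}\label{lem:pre}
In time $O(n^2\log^3n)$ we can compute the colors assigned by all marks and the tables $L$ and $R$, and decide for every window whether it is admissible and whether a chord lies inside it.
\end{lemma}
\begin{proof}
For a fixed slot, one pass through $v_1,\dots,v_n$ finds its nearest neighbors in every $P_j$, and hence all visible endpoints. So \eqref{eq:pairs} and~\eqref{eq:colors} take time $O(n)$ per mark. A chord lies inside $(\sigma,\tau)$ exactly when $\tau$ exceeds the smallest right endpoint of a chord starting after $\sigma$.

For admissibility, fix $\sigma$ and move $\tau$ to the right. The chords leaving over $\sigma$ appear one at a time, in the order of their right endpoints. Those of a given color are pairwise noncrossing exactly when their left endpoints decrease. So in constant time per step we can check lists and crossings among these chords, and record the last right endpoint of each color. A symmetric sweep for each $\tau$ checks the chords leaving over $\tau$ and records the first left endpoint of each color. A chord that leaves over $\sigma$ and ends at $b$ crosses a chord that leaves over $\tau$ and starts at $a$ exactly when $a<b$. Three more comparisons thus decide whether a window is admissible.

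For $L$ and $R$, extend each mark to all chords by a blank symbol. A \emph{dyadic interval} is a set $\{k2^h,\dots,(k+1)2^h-1\}$ with $k,h\ge0$ and $2^h\le 2n$. For each two dyadic intervals $D,D'$, collect the chords with left endpoint in $D$ and right endpoint in $D'$. These sets have total size $O(n\log^2n)$. For each nonempty set, radix sort the marks by their restrictions to it, and label the marks so that equal labels mean equal restrictions. This takes time $O(n^2\log^2n)$ in total. Every interval of endpoints is a union of $O(\log n)$ dyadic ones. So in time $O(\log^2n)$ we can test whether two marks agree on all chords whose left and right endpoints lie in two given intervals. Each value of $L$ and $R$ is now found by binary search.
\end{proof}

Fix $w>\omega$, and note that $w>2$. The next lemma lets us add two prefix tests to a Boolean matrix product at no asymptotic cost. We write $\lcp(u,u')$ for the length of the longest common prefix of two words.

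\begin{lemma}\label{lem:prefix}
Let $I,J,K$ be disjoint sets of size at most $m$, and let $A$ and $B$ be Boolean matrices indexed by $I\times J$ and $J\times K$. Suppose we are given words $u_\mu$ for $\mu\in J\cup K$ and $u'_\mu$ for $\mu\in I\cup J$, all of length $O(m)$ over a fixed alphabet, and integers $d_\sigma$ for $\sigma\in I$ and $d'_\tau$ for $\tau\in K$. Then the $I\times K$ matrix
\[
C[\sigma,\tau]=\bigvee_{\rho\in J}\Big(A[\sigma,\rho]\wedge B[\rho,\tau]\wedge\big[\lcp(u_\rho,u_\tau)\ge d_\sigma\big]\wedge\big[\lcp(u'_\sigma,u'_\rho)\ge d'_\tau\big]\Big)
\]
can be computed in time $O(m^w)$.
\end{lemma}
\begin{proof}
If $u\le z\le u'$ in lexicographic order, then
\begin{equation}\label{eq:lcp}
\lcp(u,u')=\min\{\lcp(u,z),\lcp(z,u')\}.
\end{equation}
We sort both families of words and use~\eqref{eq:lcp} to tabulate $\lcp$ within each family. This is done once and takes time $O(m^2)$.

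First consider the product with only the first test. We compute it recursively. An instance has size $s$, a power of two, if $|I|\le s$ and $|J|+|K|\le s$. Instances in which one of the sets is empty are trivial. Split $J\cup K$, sorted by the words $u_\mu$, into two halves, and let $z$ be the last word of the first half. If $\rho$ and $\tau$ lie in different halves, then by~\eqref{eq:lcp} the test is equivalent to
\[
\lcp(u_\rho,z)\ge d_\sigma\qquad\text{and}\qquad\lcp(u_\tau,z)\ge d_\sigma .
\]
The first condition depends only on $(\sigma,\rho)$, and we enforce it by zeroing entries in a copy of $A$. The second depends only on $(\sigma,\tau)$, and we enforce it by zeroing entries of the result. So two ordinary products handle all pairs $\rho,\tau$ in different halves. For the pairs in a common half we also split $I$ into two halves, which gives four instances of size $s/2$. The running time satisfies $F(s)\le4F(s/2)+O(s^w)$, and so $F(s)=O(s^w)$.

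For the product with both tests, run the mirrored recursion: sort $I\cup J$ by the words $u'_\mu$, and halve $K$. For $\sigma$ and $\rho$ in different halves, the second test is enforced by zeroing entries of $B$ and of the result. In place of ordinary products we now use products with the first test, which take time $O(s^w)$ by the previous paragraph. The same recurrence results.
\end{proof}

List the marks by position, breaking ties arbitrarily, and add copies of the last mark until the length of the list is a power of two. The \emph{blocks} are the whole list, its two halves, their halves, and so on. The \emph{span} of a block is the real interval from its first position to its last. The span of a block of size $m$ contains fewer than $m$ endpoints, and the spans of disjoint blocks have no endpoint of a chord in common.

\begin{lemma}\label{lem:product}
Let $I,J,K$ be disjoint blocks of size $m$ that appear in this order. Given the output of Lemma~\ref{lem:pre} and the entries of $T$ on $I\times J$ and $J\times K$, we can compute
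\[
\bigvee_{\rho\in J}\Big(T[\sigma,\rho]\wedge T[\rho,\tau]\wedge\big[\sigma,\rho,\tau\text{ are compatible}\big]\Big)
\]
for all $(\sigma,\tau)\in I\times K$ in total time $O(m^w)$.
\end{lemma}
\begin{proof}
Let $[i^-,i^+]$ and $[k^-,k^+]$ be the spans of $I$ and $K$. Call $I$ and $K$ \emph{joined} if some chord has its left endpoint in the first span and its right endpoint in the second. This can be tested in time $O(m)$.

Suppose first that $I$ and $K$ are not joined. Let $X$ be the sequence of chords $(a,b)$ with $i^-<a<i^+$ and $b>k^+$, ordered by decreasing $a$. It has fewer than $m$ members, and they pass over every mark $\mu\in J\cup K$. Let $u_\mu$ be the word of colors that $\mu$ assigns to $X$, and let $d_\sigma$ be the number of chords in $X$ with $a>\sigma$. As the blocks are not joined, every chord that starts in the span of $I$ and passes over a mark of $K$ belongs to $X$. Hence, for $(\sigma,\rho,\tau)\in I\times J\times K$,
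\[
L(\rho,\tau)<\sigma\iff L(\rho,\tau)<i^+\ \text{ and }\ \lcp(u_\rho,u_\tau)\ge d_\sigma .
\]
Symmetrically, the chords $(a,b)$ with $a<i^-$ and $k^-<b<k^+$, ordered by increasing $b$, give words $u'_\mu$ and numbers $d'_\tau$ such that
\[
R(\sigma,\rho)>\tau\iff R(\sigma,\rho)>k^-\ \text{ and }\ \lcp(u'_\sigma,u'_\rho)\ge d'_\tau .
\]
We absorb the conditions $R(\sigma,\rho)>k^-$ and $L(\rho,\tau)<i^+$ into the two matrices and apply Lemma~\ref{lem:prefix}.

If $I$ and $K$ are joined, we halve all three blocks and recurse on the eight resulting triples. Blocks of size one are never joined, so this terminates. At depth $h$ the original blocks $I$ and $K$ are divided into $g=2^h$ pieces each, say $I_1,\dots,I_g$ and $K_1,\dots,K_g$ from left to right. If $r<r'$ and $s<s'$, then a chord joining $I_r$ to $K_s$ crosses a chord joining $I_{r'}$ to $K_{s'}$. No four chords cross pairwise, so for each of the $2g-1$ values of $r-s$ at most three pairs $(I_r,K_s)$ are joined. With $g$ choices for the piece of $J$, at most $6g^2$ calls at depth $h$ recurse further. There are thus $O(4^h)$ calls at depth $h$, and the total time is
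\[
\sum_{h\ge0}O\big(4^h(m/2^h)^w\big)=O(m^w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:table}]
Apply Lemma~\ref{lem:pre}. Evaluating Lemma~\ref{lem:rec} on the windows in order of increasing length then takes time $O(n)$ per window, which proves the cubic bound.

For the faster bound we use Valiant's order of evaluation~\cite{Val,Okh}. Keep a Boolean table $U$, initially zero. Let $\textsf{Add}(I,J,K)$ compute the matrix of Lemma~\ref{lem:product} and merge it into $U$ by entrywise disjunction. The following procedure takes two disjoint blocks $I,K$ of equal size, with $I$ first, and computes $T$ on $I\times K$. It assumes that $T$ is known on $I\times I$ and $K\times K$, and that on $I\times K$ the table $U$ accounts for all marks $\rho$ listed between the two blocks.

\medskip\noindent$\textsf{Complete}(I,K)$:
\begin{enumerate}
\item If $I=\{\sigma\}$ and $K=\{\tau\}$, set $T[\sigma,\tau]=1$ exactly when $(\sigma,\tau)$ is an admissible window that has no chord inside or has $U[\sigma,\tau]=1$, and return. Otherwise let $I_1,I_2$ and $K_1,K_2$ be the halves of $I$ and $K$, from left to right.
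\item $\textsf{Complete}(I_2,K_1)$.
\item $\textsf{Add}(I_1,I_2,K_1)$; $\textsf{Complete}(I_1,K_1)$.
\item $\textsf{Add}(I_2,K_1,K_2)$; $\textsf{Complete}(I_2,K_2)$.
\item $\textsf{Add}(I_1,I_2,K_2)$; $\textsf{Add}(I_1,K_1,K_2)$; $\textsf{Complete}(I_1,K_2)$.
\end{enumerate}

Each call to \textsf{Add} uses only entries of $T$ that are already known. The calls to \textsf{Add} in each step supply exactly the marks $\rho$ that are missing from the assumption of the recursive call that follows. Step~1 is correct by Lemma~\ref{lem:rec}. So the procedure is correct by induction. On blocks of size $m$ its running time satisfies $F(m)\le4F(m/2)+O(m^w)$, which gives $F(m)=O(m^w)$.

To compute $T$ on all pairs from one block, do so recursively for both halves and then call \textsf{Complete} on the two halves. For the whole list, which has length $O(n)$, this takes time $O(n^w)$.
\end{proof}

\section{The Lower Bound}

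\begin{theorem}\label{thm:lower}
Given an $N$-vertex graph $\Gamma$, one can construct in time $O(N^2)$ a diagram of $O(N^2)$ chords that has a proper $3$-coloring if and only if $\Gamma$ contains a triangle.
\end{theorem}

The diagram needs no lists. Consequently, an algorithm that $3$-colors diagrams of $n$ chords in time $O(n\log n)$ would detect triangles in time $O(N^2\log N)$. Any exponent below $\omega/2$ would beat triangle detection by matrix multiplication~\cite{IR}. A combinatorial algorithm with exponent below $3/2$ would detect triangles in truly subcubic time, and by~\cite{VW} it would give a truly subcubic combinatorial algorithm for Boolean matrix multiplication.

In this section we write a diagram as a cyclic word in which every chord occurs twice. A \emph{pair} consists of two consecutive letters that belong to different chords. Under a coloring, its \emph{color set} is the set of colors of these two chords. The pair is \emph{on} if this set has size two, and \emph{off} otherwise. We keep these terms for the two chords even if other letters are later inserted between them.

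\paragraph{Relays.}
To attach a \emph{relay} to an \emph{input} pair $pq$, we add three chords $g,y,t$ in the pattern
\[
g\;y\;p\;q\;t\;y\;\cdots\;t\;g .
\]
The final pair $tg$ is the \emph{output}, and we are free to choose where it lands. The other occurrences of $p$ and $q$ will always lie outside the displayed stretch. So the only crossings among $g,y,t$, or between them and $p,q$, are these: $g$ and $y$ each cross both $p$ and $q$, and $t$ crosses $y$.

A \emph{double relay} is a relay whose output lands immediately, followed by a second relay attached to that output:
\begin{equation}\label{eq:double}
g\;y\;p\;q\;t\;y\;g'\;y'\;t\;g\;t'\;y'\;\cdots\;t'\;g' .
\end{equation}
It has input $pq$, \emph{middle pair} $tg$ and output $t'g'$. The next observation concerns only the crossings within the two relays.

\begin{observation}\label{obs:relay}
In a proper coloring, if the input of a relay is on, then so is its output. Conversely, let $A$ and $C$ be sets of colors with $1\le|A|\le|C|\le2$. Then the six new chords of a double relay have a coloring, proper together with every input of color set $A$, in which the output has color set $C$ and the middle pair is on exactly when the output is.
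\end{observation}
\begin{proof}
If the input is on, then $g$ and $y$ both have the third color, and $t$ has a different one.

For the converse, choose a set $B$ of $|C|$ colors that differs from both $A$ and $C$. This is possible because there are three sets of that size. Give $g$ a color from $B\setminus A$. If $|B|=2$, give $y$ the color of $g$, and give $t$ the other color of $B$. If $|B|=1$, give $t$ the color of $g$, and give $y$ the color outside $A\cup B$. The middle pair now has color set $B$. Color the second relay in the same way, with $B,C$ in place of $A,B$.
\end{proof}

Double relays can carry a signal underneath existing chords, whatever their colors. We use this to impose clauses on a diagram.

\begin{lemma}\label{lem:clause}
Let $\Pi_0,\Pi_1,\dots,\Pi_k$, where $k\ge0$, be disjoint pairs that occur in this order in a stretch of $\ell$ consecutive letters. In time $O(\ell)$ we can add $O(\ell)$ chords, with all their letters within or immediately next to the stretch, such that a proper coloring of the original diagram extends to the new one if and only if $\Pi_0$ is off or one of $\Pi_1,\dots,\Pi_k$ is on.
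\end{lemma}
\begin{proof}
We sweep to the right and maintain a \emph{current pair}, initially $\Pi_0$. Until $\Pi_k$ has been passed, let $e$ be the original letter that follows the current pair. Attach a double relay to the current pair, and let its output $t'g'$ land immediately after $e$. Both output chords then cross the chord of $e$. If $e$ is not the first letter of any $\Pi_i$, the output becomes the current pair. If $\Pi_i=ee'$, we add two more chords $z,s$ in the pattern
\[
e\;z\;t'\;g'\;s\;z\;s\;e'
\]
and make $se'$ the current pair. Here $z$ crosses $t'$, $g'$ and $s$. When the sweep ends, we replace the current pair $pq$ by $u\,u'\,p\,q\,u\,u'$. The new chords $u,u'$ cross each other and both of $p,q$, so they can be colored exactly when $pq$ is off. The new chords have no crossings other than those just listed and those within relays.

Suppose that $f$ is a proper coloring of the new diagram in which $\Pi_0$ is on and $\Pi_1,\dots,\Pi_k$ are off. We show that the current pair is always on, which is a contradiction at the end of the sweep. Double relays keep it on by Observation~\ref{obs:relay}. At $\Pi_i=ee'$, both $z$ and $e$ cross the differently colored chords $t'$ and $g'$. Hence $f(s)\ne f(z)=f(e)=f(e')$, and $se'$ is on.

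Conversely, let $f$ be a proper coloring of the original diagram that satisfies the condition. We extend it along the sweep, keeping the current pair on exactly as long as $\Pi_0$ is on and all pairs $\Pi_i$ with $i\ge1$ passed so far are off. The last current pair is then off, as required. For each double relay we use Observation~\ref{obs:relay}, with an output color set that avoids $f(e)$ and has the same size as the input color set. At $\Pi_i=ee'$ there are three cases.
\begin{itemize}
\item If $t'g'$ is on and $\Pi_i$ is off, let $f(z)=f(e)$ and give $s$ another color.
\item If $t'g'$ is on and $\Pi_i$ is on, let $f(z)=f(e)$ and $f(s)=f(e')$.
\item If $t'g'$ is off, let $f(s)=f(e')$ and give $z$ a color other than $f(t')$ and $f(e')$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By taking three copies of the vertex set, which triples $N$, we may assume that $\Gamma$ is tripartite with parts $V_1,V_2,V_3$. Number the vertices $1,\dots,N$, with $V_1$ first and $V_3$ last. The \emph{successors} of a vertex of $V_i$ are its neighbors in $V_{i+1}$, where $V_4=V_1$.

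\paragraph{Construction.}
Place $m=2N+2$ \emph{stations} around the circle, numbered $0,\dots,m-1$ and indexed modulo $m$. Station $r$ consists of one \emph{port} $(r,v)$ for each vertex $v$. The ports appear in increasing order of $v$ if $r$ is even, and in decreasing order if $r$ is odd. Let $r(v)=2v$ for $v\in V_1\cup V_2$, and let $r(v)=2v+1$ for $v\in V_3$. Then $r(v)$ increases with $v$ and satisfies $2\le r(v)<m$. In station $r(v)$, the ports of all successors of $v$ lie to the right of the port of $v$.

For $r\ne r(v)$, the port $(r,v)$ consists of the first twelve letters of a double relay~\eqref{eq:double}. The port $(r(v),v)$ is \emph{cut}: it consists only of the letters $p\,q\,g'\,t'$, and $pq$ is still called its input. In both cases the chords $t',g'$ land as the input of the port $(r+1,v)$, and we call these two chords the \emph{link} $(r,v)$.

Since the order of the ports alternates, links that start in the same station do not cross. The only crossings besides those within relays are as follows:
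\begin{equation}\label{eq:cross}
\begin{minipage}{0.8\textwidth}
both chords of the link $(r,v)$ cross both chords of the link $(r-1,u)$ whenever the port $(r,v)$ lies to the left of the port $(r,u)$.
\end{minipage}
\end{equation}

Immediately before station $0$, insert two new chords in the pattern $h\,h'\,h\,h'$. The last two of these letters form a pair that is always on. Finally, use Lemma~\ref{lem:clause} to impose the following clauses, which occupy disjoint stretches.
\begin{itemize}
\item For some $v\in V_1$, the middle pair of the port $(0,v)$ is on. Here $\Pi_0=hh'$.
\item For each vertex $v$: if the input of the port $(r(v),v)$ is on, then the middle pair of the port $(r(v),u)$ is on for some successor $u$ of $v$.
\end{itemize}
There are $O(N)$ stations, and each takes $O(N)$ chords and $O(N)$ time to build.

\paragraph{From a Coloring to a Triangle.}
Consider a proper coloring. By the first clause and Observation~\ref{obs:relay}, the link $(0,u_1)$ is on for some $u_1\in V_1$, and the links of $u_1$ stay on until they reach the cut port in station $r(u_1)$. The clause there gives a successor $u_2\in V_2$ whose links are on from station $r(u_1)$ to station $r(u_2)$. In the same way we obtain a successor $u_3\in V_3$ of $u_2$, and then a successor $u_4\in V_1$ of $u_3$. The links of $u_4$ are on from station $r(u_3)$, through station $0$, to station $r(u_4)\ge2$.

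So the links $(0,u_1)$, $(1,u_1)$, $(0,u_4)$ and $(1,u_4)$ are all on. If $u_1\ne u_4$, then~\eqref{eq:cross} with $r=1$ shows that two of these links cross completely. As in the observation of~\cite{AGLS}, this would require four colors. Hence $u_1=u_4$, and $u_1u_2u_3$ is a triangle.

\paragraph{From a Triangle to a Coloring.}
Let $u_1u_2u_3$ be a triangle with $u_i\in V_i$. For each $r\in\{0,\dots,m-1\}$ we declare one link \emph{active}. It is $(r,u_2)$ if $r(u_1)\le r<r(u_2)$, it is $(r,u_3)$ if $r(u_2)\le r<r(u_3)$, and it is $(r,u_1)$ otherwise. Give the link $(r,v)$ the color set $\{\red\}$ if $r$ is even and $\{\blue\}$ if $r$ is odd, and add $\green$ to this set if the link is active.

A port whose incoming link is active and whose outgoing link is not is a cut port. So Observation~\ref{obs:relay} colors each double relay, including its outgoing link, with the chosen color sets. These choices depend only on the sets and can be made independently. A link leaving a cut port is not active, and both its chords get the one color in its set.

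Two links that start in consecutive stations share a color only if both are active. The active link leaves each station either from the port where the previous active link arrives, or from a port to the right of it. By~\eqref{eq:cross}, these two links do not cross. The coloring so far is thus proper, and we give $h$ and $h'$ any two distinct colors.

A middle pair is on exactly when the outgoing link of its port is active. The first clause holds because the link $(0,u_1)$ is active. The input of a cut port $(r(v),v)$ is on only if $v$ belongs to the triangle, and then the next vertex of the triangle satisfies the clause of $v$. By Lemma~\ref{lem:clause}, the coloring extends to the whole diagram.
\end{proof}

\section{Concluding Remarks}

We have shown that circle graphs can be list $3$-colored in time $O(n^{\omega+\varepsilon})$. An ordered graph on $n$ vertices with a $3$-page book embedding has $O(n)$ edges, since each page is outerplanar. After rejecting denser inputs, we can therefore also find such an embedding in time $O(n^{\omega+\varepsilon})$, even if each edge comes with a list of permitted pages.

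The cubic algorithm also handles costs that depend on the chord and its color. Charge each chord to its right endpoint, so that costs add when two solutions are united. The proof of Lemma~\ref{lem:rec} splits every solution of a window that has a chord inside. Hence the same recurrence, with minimum and sum in place of disjunction and conjunction, finds a cheapest coloring with $O(n^3)$ additions and comparisons.

We have not determined the optimal exponent. Our upper bound is $\omega$, while our lower bound $\omega/2$ is conditional and exceeds $1$ only if $\omega>2$. Can the table $T$ be filled in nearly quadratic time? Going below quadratic time would require an algorithm that does not consider all pairs of marks.

\end{document}
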